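\documentclass[12pt]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\sfera}{\mathbb{S}^{d-1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Spatial limits for heat kernels]{Existence and identification of spatial limits at infinity for heat kernels of integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_t$ be the heat kernel of a L\'evy operator on $\Rd$ with L\'evy density $\nu$. We give a necessary and sufficient condition for the existence of the finite limits
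$$
\lim_{r\to\infty}\frac{p_t(r\theta-y)}{t\,\nu(r\theta)},\qquad t\in T,\ y\in\Rd,
$$
and we compute them, when $\nu$ has a radial nonincreasing majorant which is sharp on some open cone containing $\theta$. Neither the value of the limit nor any convergence of $\nu(r\theta-y)/\nu(r\theta)$ is assumed. We also prove that the formula of Kaleta and Sztonyk remains true as a lower limit with no convolution condition at all, and we extend their theorem to non-radial majorants, degenerate Gaussian parts and unbounded kernels. Examples show that the cone cannot be replaced by a ray, and that in every dimension the ratio can be bounded without converging.

\medskip\noindent
2020 {\it MS Classification}: Primary 47D03, 60J35, 35A08; Secondary 60G51, 60E07.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Many jump processes reach a distant point by a single long jump. For the corresponding nonlocal operators this means that, far from the origin, the heat kernel is asymptotically a multiple of the jump kernel. The aim of this paper is to determine when this happens and which multiples can occur.

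Let $d\ge1$ and let $\{P_t,\,t\ge0\}$ be the convolution semigroup on $\Rd$ with Fourier transforms $e^{-t\psi}$, where
$$
\psi(u)=-iu\cdot b+u\cdot Au+\Phi(u),\qquad
\Phi(u)=\int\big(1-e^{iu\cdot y}+iu\cdot y\,\ind_{\{|y|\le1\}}\big)\nu(dy).
$$
Here $b\in\Rd$, the matrix $A$ is symmetric and nonnegative definite, and $\nu$ is a L\'evy measure. Throughout, $\nu$ has a bounded Borel density on $\{|x|>1\}$, and $\nu(x)$ is a fixed version of it. For a measure or a nonnegative function $\mu$ we write $\mu_R$ for its restriction to $\{|x|>R\}$ and $|\mu|$ for its total mass. If $p_t$ is the density of $P_t$ and $\theta\in\sfera$, we put
$$
U_r(y)=\frac{\nu_1(r\theta-y)}{\nu(r\theta)},\qquad
Q_r(t,y)=\frac{p_t(r\theta-y)}{t\,\nu(r\theta)} .
$$
For a nonincreasing $f:(0,\infty)\to(0,\infty)$ we use the function of Kaleta and L\H{o}rinczi \cite{KL},
$$
K(R)=\sup_{|x|>1}\frac{1}{f(|x|)}\int_{|y|>R,\ |x-y|>R}f(|x-y|)f(|y|)\,dy,\qquad R\ge1 .
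$$

For stable semigroups the limits of $Q_r$ were found by Blumenthal and Getoor \cite{BG} and by Dziuba\'nski \cite{D}. Our starting point is the theorem of Kaleta and Sztonyk \cite[Theorem 1]{KS}. It gives
\begin{equation}\label{eq:KS}
\lim_{r\to\infty}Q_r(t,y)=\int e^{\kappa\theta\cdot(y+z)}P_t(dz)
\end{equation}
for $t$ in a bounded set $T$, under four assumptions:
\begin{itemize}
\item[\textbf{(A)}] $A$ is zero or positive definite;
\item[\textbf{(B)}] $\nu$ has a density on $\Rd\setminus\{0\}$ with $\nu(x)\le Cf(|x|)$, $\liminf_{r\to0}|\nu_r|/(r^df(r))>0$, and $K(R)\to0$ as $R\to\infty$;
\item[\textbf{(C)}] $\nu(r\theta)\ge cf(r)$, and $U_r(y)\to e^{\kappa\theta\cdot y}$ for every $y$, where $\kappa\ge0$;
\item[\textbf{(D)}] $\int e^{-t\Re\Phi(u)}|u|\,du\le C\Psi_-(1/t)^{d+1}$ for $t\in T$, where $\Psi(r)=\sup_{|u|\le r}\Re\Phi(u)$ and $\Psi_-(s)=\sup\{r:\Psi(r)=s\}$.
\end{itemize}
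There are two converse results, both for densities with $\nu(x)\asymp f(|x|)$ in all directions. By \cite[Proposition 1(c)]{KS}, convergence at times $t$ and $2t$, uniformly on the sphere, implies $K(1)<\infty$. Kaleta and Ponikowski \cite[Theorems 1.3, 1.6, 1.7]{KP} proved, under \textbf{(C)} and a regularity condition, that $K(R)\to0$ is equivalent to directional convolution equivalence of $\nu$, and also to \eqref{eq:KS}, with finite right-hand side, on a half-line of times together with $p_t=O(\nu)$. There the value of the limit is a part of the hypothesis. These results leave open whether the limits can exist, with other values, when $K(R)\not\to0$ or when \textbf{(C)} fails. For one-dimensional subexponential densities see \cite{W,M}, and for estimates in the case $K(1)=\infty$ see \cite{BK}.

On the half-line, the question which constants can occur in such limits goes back to Chover, Ney and Wainger \cite{CNW}. Rudin \cite{Ru}, Foss and Korshunov \cite{FK}, and Denisov, Foss and Korshunov \cite{DFK} approached it through lower limits for tails of distributions. We borrow from them the idea of testing a convolution inequality against a slowly growing submultiplicative weight. We adapt it to densities along a prescribed ray in $\Rd$, and combine it with a comparison of the semigroup at two times and with Wiener's Tauberian theorem.

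We now state the results. Let $M_t^R$ be the law of the L\'evy process at time $t$, restricted to the event that no jump longer than $R$ has occurred. Then
\begin{equation}\label{eq:q}
P_t(dx)=M^1_t(dx)+q_t(x)\,dx,\qquad q_t=M^1_t*\sum_{n\ge1}\frac{t^n\nu_1^{*n}}{n!},
\end{equation}
and $q_t$ is a bounded function defined at every point. We use the following assumptions.

\medskip
\begin{itemize}
\item[\textbf{(S)}] The set $T\subset(0,\infty)$ is nonempty and bounded. For every $a>0$ there are $C,r_0$ such that, for all $t\in T$, the measure $M^1_t$ has on $\{|x|>r_0\}$ a density bounded by $Cte^{-a|x|}$.
\medskip
\item[\textbf{(P)}] There are a nonincreasing $f:(0,\infty)\to(0,\infty)$, an open cone $\Gamma\ni\theta$ and $c>0$ such that $\nu(x)\le f(|x|)$ for $|x|>1$, and $\nu(x)\ge cf(|x|)$ for $x\in\Gamma$, $|x|>1$.
\end{itemize}
\medskip

Under \textbf{(S)} the measure $P_t$ has a density $p_t$ outside a ball. We choose it so that, for each $a$, the bounds $0\le p_t(x)-q_t(x)\le Cte^{-a|x|}$ hold at every point outside a ball independent of $t$. If $P_t$ has a continuous density, then that density is such a version, since $q_t\in L^1*L^\infty$ is then continuous too. Proposition \ref{prop:S} below shows that \textbf{(S)} is much weaker than the regularity required in \cite{KS,KP}.

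Our main result is the following characterization.

\begin{theorem}\label{thm:main}
Assume \textbf{(S)} and \textbf{(P)}. Let $T$ have at least two points and let $P_t$ be absolutely continuous for $t\in T$. The following statements are equivalent, all limits in $r$ being taken as $r\to\infty$.
\begin{itemize}
\item[(a)] $K(R)\to0$ as $R\to\infty$, and the measures $U_r(y)\,dy$ converge vaguely.
\item[(b)] $Q_r(t,y)$ has a finite limit for every $t\in T$ and every $y\in\Rd$.
\item[(c)] $Q_r(t,y)$ has a finite limit for two distinct $t\in T$ and every $y\in\Rd$.
\item[(d)] $Q_r(t,y)$ has a finite limit for one pair $(t,y)\in T\times\Rd$, and the measures $U_r(y)\,dy$ converge vaguely.
\end{itemize}
If they hold, the vague limit has a density $H(y)=e^{\kappa\theta\cdot y}\,u\big(y-(\theta\cdot y)\theta\big)$, where $\kappa\ge0$ and $u$ is bounded and bounded away from zero, and
\begin{equation}\label{eq:limit}
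\lim_{r\to\infty}\frac{p_t(r\theta-y)}{t\,\nu(r\theta)}=\int H(y+z)\,P_t(dz),\qquad t\in T,\ y\in\Rd .
\end{equation}
Furthermore, for any given $(t,y)\in T\times\Rd$, we have $\limsup_{r\to\infty}Q_r(t,y)<\infty$ if and only if $K(1)<\infty$.
\end{theorem}

The second theorem needs no cone, no monotonicity and no condition on convolutions.

\begin{theorem}\label{thm:liminf}
Assume \textbf{(S)}. Let $\theta\in\sfera$ and $\xi\in\Rd$. Suppose that $h(r):=e^{r\xi\cdot\theta}\nu(r\theta)$ is positive for large $r$, that $U_r(y)\to e^{\xi\cdot y}$ for every $y$, and that
\begin{equation}\label{eq:dom}
e^{\xi\cdot x}\nu(x)\le Ch(|x|)\qquad\text{for large }|x|.
\end{equation}
Then for every $t\in T$ and $y\in\Rd$,
\begin{equation}\label{eq:liminf}
\liminf_{r\to\infty}\frac{p_t(r\theta-y)}{t\,\nu(r\theta)}=\int e^{\xi\cdot(y+z)}P_t(dz)\in(0,\infty].
\end{equation}
If, in addition, $h(s)\le Ch(r)$ for all large $r$ and all $s\ge r/2$, then the lower limit is a limit.
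\end{theorem}

Condition \eqref{eq:dom} holds with $\xi=\kappa\theta$, $\kappa\ge0$, whenever $\nu(x)\le Cf(|x|)$ and $\nu(r\theta)\ge cf(r)$. So, given \textbf{(S)}, formula \eqref{eq:KS} survives as a lower limit when the hypothesis on $K$ is deleted.

The third theorem concerns non-radial majorants and uniform convergence. We call a Borel function $F:\Rd\to(0,\infty)$ \emph{moderate} if there are $C,a>0$ such that
\begin{equation}\label{eq:mod}
F(x-y)\le Ce^{a|y|}F(x),\qquad x,y\in\Rd .
\end{equation}

\begin{theorem}\label{thm:jump}
Assume \textbf{(S)}, and let $F$ be a moderate function with $\nu_1\le F$. If
\begin{equation}\label{eq:KF}
\lim_{R\to\infty}\limsup_{|x|\to\infty}\frac{\nu_R*F_R(x)}{F(x)}=0,
\end{equation}
then
\begin{equation}\label{eq:jump}
\lim_{L\to\infty}\limsup_{|x|\to\infty}\ \sup_{t\in T}\ \frac1{F(x)}\left|\frac{p_t(x)}t-\int_{|z|\le L}\nu(x-z)\,P_t(dz)\right|=0 .
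\end{equation}
Conversely, if $\nu\ge cF$ outside a ball and \eqref{eq:jump} holds for a single $t\in T$, then \eqref{eq:KF} holds.
\end{theorem}

\begin{corollary}\label{cor:unif}
Assume \textbf{(S)} and let $F\ge\nu_1$ be a moderate function satisfying \eqref{eq:KF}. Let $E\subset\sfera$ and suppose that $\nu(r\theta)\ge cF(r\theta)$ for $\theta\in E$ and $r\ge r_0$.
\begin{itemize}
\item[(a)] If $\theta\in E$ and $U_r$ converges pointwise to a function $H=H_\theta$, then \eqref{eq:limit} holds.
\item[(b)] If this convergence is uniform in $(\theta,y)\in E\times B(0,\varrho)$ for every $\varrho>0$, then \eqref{eq:limit} is uniform in $(t,\theta,y)\in T\times E\times B(0,\varrho)$ for every $\varrho>0$.
\end{itemize}
\end{corollary}

\begin{prop}\label{prop:S}
Let $T\subset(0,\infty)$ be nonempty and bounded. Each of the following conditions implies \textbf{(S)}.
\begin{itemize}
\item[(i)] There are $c\in(0,1)$ and $C,N\ge0$ such that $P_{ct}$ has a density bounded by $Ct^{-N}$ for all $t\in T$.
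\item[(ii)] $A=0$, $\nu(dy)\le C|y|^{-d-\beta}dy$ on $\{|y|\le1\}$ for some $\beta\in[0,2)$, and the integrals $\int_{\rho<|y|\le1}y\,\nu(dy)$, $0<\rho<1$, are bounded.
\item[(iii)] \textbf{(A)}, \textbf{(B)} and \textbf{(D)} hold.
\end{itemize}
\end{prop}

\begin{remark}\label{rem}
\hfill
\begin{itemize}
\item[(a)] Corollary \ref{cor:unif} contains both parts of \cite[Theorem 1]{KS}. Take $F(x)=Cf(1\vee|x|)$, which is moderate by Lemma \ref{lem:cone}(a), and use Proposition \ref{prop:S}(iii).

\item[(b)] Condition (i) holds for every bounded $T$ if $A$ is positive definite, whatever the small jumps are. The same is true for arbitrary $A$ if $\Re\psi(u)\ge c|u|^\alpha$ for large $|u|$ and some $\alpha>0$. It holds for $T=[t_1,t_2]$ if $P_s$ has a bounded density for some $s<t_1$. By H\"older's inequality, the condition $\int e^{-t_1\Re\Phi(u)}|u|\,du<\infty$ of \cite{KP} gives this for every $s>t_1d/(d+1)$. The last requirement in (ii) is automatic if $\beta<1$ or if $\nu$ is symmetric near zero. Thus (ii) covers geometric stable semigroups at all times, including those at which $p_t$ is unbounded, and the compound Poisson semigroups of \cite[Theorem 2]{KS}.

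\item[(c)] Assumption \textbf{(S)} serves only to discard $M^1_t$ in \eqref{eq:q}. With $q_t$ in place of $p_t$, Theorems \ref{thm:main}--\ref{thm:jump} and Corollary \ref{cor:unif} hold for every bounded $T$ without it. Some condition is needed for $p_t$: if $\nu$ is finite and $A\ne0$ is degenerate, then $P_t$ has a singular part with unbounded support.

\item[(d)] It is conjectured in \cite[Remark 1(d)]{KS} that $K(1)<\infty$ is not far from $K(R)\to0$. By Theorem \ref{thm:main}, the first condition characterizes boundedness of $Q_r$ and, when $U_r$ converges, the second characterizes its convergence. Example \ref{ex:K} shows that they differ for every $d\ge1$ and every $\kappa\ge0$, even for radial densities satisfying \textbf{(C)}.

\item[(e)] The cone in \textbf{(P)} may be arbitrarily narrow, and for $d=1$ it is just a ray. For $d\ge2$ it cannot be replaced by a ray. Example \ref{ex:ray} shows that $K(R)\to0$ is then not necessary, and that directional convolution equivalence in the sense of \cite{KP} is not sufficient. In that situation we have Theorem \ref{thm:liminf} and Corollary \ref{cor:unif}, but no necessary and sufficient condition. Example \ref{ex:dom} shows that \eqref{eq:dom} cannot be omitted.
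\end{itemize}
\end{remark}

Section 2 contains the basic inequalities for $q_t$. In Section 3 we estimate the contribution of two long jumps; Lemma \ref{lem:key} is the central step. The theorems are proved in Section 4 and Proposition \ref{prop:S} in Section 5. Section 6 contains applications and counterexamples.

\section{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line. Convolutions involving a nonnegative Borel function are defined at every point, and by Tonelli's theorem the usual algebraic rules hold for them pointwise. For a finite measure $\mu$ let $\exp(\mu)=\sum_{n\ge0}\mu^{*n}/n!$. Then
\begin{equation}\label{eq:exp}
\exp(\mu)-\delta_0\le\mu*\exp(\mu).
\end{equation}
By the L\'evy--It\^o decomposition, $\{M_t^R,\,t\ge0\}$ is a convolution semigroup, $|M^R_t|=e^{-t|\nu_R|}$, and
\begin{equation}\label{eq:dec}
P_t=M_t^R*\exp(t\nu_R),\qquad M^R_t=M^\rho_t*\exp\big(t(\nu_\rho-\nu_R)\big),\quad 0<\rho\le R .
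\end{equation}
In particular $M_t^R$ increases to $P_t$ as $R\to\infty$. We recall from \cite[Theorem 25.17]{Sato} that $\int e^{\xi\cdot z}P_t(dz)$ is finite if and only if $\int e^{\xi\cdot z}\nu_1(dz)$ is, and that in this case $e^{\xi\cdot z}P_t(dz)$ has Fourier transform $e^{-t\psi(u-i\xi)}$. Applied to the truncated L\'evy measure, this gives
\begin{equation}\label{eq:mom}
\sup_{0\le t\le t_0}\int e^{a|z|}M^R_t(dz)<\infty,\qquad a,R,t_0>0 .
\end{equation}

A moderate function $F$ is locally bounded and satisfies $F(x)\ge ce^{-a|x|}$. So \textbf{(S)} implies
\begin{equation}\label{eq:pq}
\sup_{t\in T}\frac{p_t(x)-q_t(x)}{t}=o(F(x)),\qquad |x|\to\infty .
\end{equation}
We shall therefore exchange $p_t$ and $q_t$ freely whenever we divide by a moderate function.

For $R\ge1$ and $t>0$ put
$$
Z_t^R=M^R_t*\sum_{n\ge1}\frac{t^{n-1}\nu_R^{*n}}{n!},\qquad Z_0^R=\nu_R,\qquad D^R_t=\nu_R^{*2}*P_t .
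$$
All these functions are bounded.

\begin{lemma}\label{lem:basic}
Let $R\ge1$, $a>0$ and $0\le s<t$. At every point $x\in\Rd$,
\begin{gather}
0\le\frac{q_t}t-Z^R_t\le(\nu_1-\nu_R)*M^R_t\le C(a,R,t)\,e^{-a|x|},\label{eq:qZ}\\
\frac{t-s}2\,\nu_R^{*2}*M^1_t\le Z^R_t-Z^R_s*M^R_{t-s}\le\frac t2D^R_t,\label{eq:two}\\
\nu_R*M^R_t\le\frac{q_t}t\le\nu_1*M^R_t+\frac t2D_t^R .\label{eq:sand}
\end{gather}
\end{lemma}

\begin{proof}
With $\mu=\nu_1-\nu_R$ we have
$$
\exp(t\nu_1)-\delta_0=\exp(t\mu)*\big(\exp(t\nu_R)-\delta_0\big)+\big(\exp(t\mu)-\delta_0\big).
$$
Convolve this with $M^1_t$. By \eqref{eq:dec} the first term on the right gives $tZ^R_t$, and by \eqref{eq:exp} the second gives at most $t\mu*M^R_t$. As $\mu$ is bounded and has bounded support, \eqref{eq:mom} completes the proof of \eqref{eq:qZ}.

The middle member of \eqref{eq:two} equals $M^R_t*\sum_{n\ge2}(t^{n-1}-s^{n-1})\nu_R^{*n}/n!$. The term $n=2$ gives the lower bound. The upper bound follows from $n!\ge2(n-2)!$ and \eqref{eq:dec}. Finally, \eqref{eq:sand} follows from \eqref{eq:qZ} and from \eqref{eq:two} with $s=0$.
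\end{proof}

The next lemma is a standard bound of Kesten type, cf.\ \cite[Lemma 1]{KS}.

\begin{lemma}\label{lem:kesten}
Let $F\ge\nu_1$ be moderate, and let $\limsup_{|x|\to\infty}\nu_R*F_R(x)/F(x)<\infty$ for some $R\ge1$. Then $\nu_1*F\le CF$. Moreover, for every $t_0>0$ there is $C$ such that $F*P_t\le CF$ and $q_t\le CtF$ for $t\le t_0$.
\end{lemma}

\begin{proof}
In $\int\nu_1(y)F(x-y)\,dy$ the set $\{|y|\le R\}$ contributes at most $CF(x)$, by \eqref{eq:mod}. So does the set $\{|x-y|\le R\}$, on which $\nu_1(y)\le F(y)\le CF(x)$. Hence $\nu_1*F\le CF$ outside a ball. The function $\nu_1*F$ also satisfies \eqref{eq:mod}, so it is locally bounded, and $\nu_1*F\le C_*F$ everywhere for some $C_*$. By iteration, $F*\exp(t\nu_1)\le e^{C_*t}F$. By \eqref{eq:mod} and \eqref{eq:mom}, $F*M_t^1\le CF$. This proves $F*P_t\le CF$, and \eqref{eq:exp} gives $q_t\le t\nu_1*P_t\le CtF$.
\end{proof}

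We shall use two classical facts. First, let $\varphi>0$ be measurable and let $\varphi(r-s)/\varphi(r)$ have a finite positive limit as $r\to\infty$, for every $s\in\R$. Then the limit is $e^{\kappa s}$ for some $\kappa\in\R$, and the convergence is locally uniform in $s$ \cite[Theorems 1.2.1 and 1.4.1]{BGT}. Second, by Wiener's theorem, the translates of an integrable function whose Fourier transform has no zeros span a dense subspace of $L^1(\Rd)$ \cite[Theorem 9.5]{RuFA}.

\section{Asymptotics of convolutions of the L\'evy measures}

In the first two lemmas $\xi\in\Rd$ and $t>0$ are fixed. A tilde denotes multiplication of a function or a measure by $e^{\xi\cdot x}$; this operation respects convolution. We work under the following condition.

\medskip
\begin{itemize}
\item[\textbf{(L)}] $|\wt\nu_1|<\infty$ and $\wt\nu_1(x)\le g(x):=h(|x|)$. Here $h:[0,\infty)\to(0,\infty)$ is a bounded Borel function, bounded away from zero on bounded intervals, and $h(r-s)/h(r)\to1$ as $r\to\infty$ for every $s\in\R$.
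\end{itemize}
\medskip

The last convergence is locally uniform. Hence $g$ is moderate and
\begin{equation}\label{eq:heavy}
\lim_{r\to\infty}e^{\delta r}h(r)=\infty,\qquad\delta>0 .
\end{equation}
By \eqref{eq:dec} we have $\wt D^R_t=\wt M^1_t*V^R$, where $V^R=\wt\nu_R^{*2}*\exp(t\wt\nu_1)$.

\begin{lemma}\label{lem:poly}
Assume \textbf{(L)} and let $c_0,N>0$. There is $C$ with the following property. If $r>0$ satisfies
\begin{equation}\label{eq:peak}
h(s)\le c_0m^Nh(r)\qquad\text{whenever }m\ge1\text{ and }s\ge r/m,
\end{equation}
then $\wt D^R_t(x)\le C|\wt\nu_R|\,h(r)+Ce^{-r/4}$ for all $R\ge1$ and $|x|\ge3r/4$.
\end{lemma}

\begin{proof}
Let $|v|\ge r/2$. If $v$ is a sum of $n+2$ vectors, then one of them has length at least $r/(2n+4)$. In the integral defining $\wt\nu_R^{*2}*\wt\nu_1^{*n}(v)$, bound the corresponding factor by \eqref{eq:peak} and integrate over the other $n+1$ vectors. At least one of the remaining factors is $\wt\nu_R$, so
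$$
\wt\nu_R^{*2}*\wt\nu_1^{*n}(v)\le(n+2)\,c_0(2n+4)^Nh(r)\,|\wt\nu_R|\,|\wt\nu_1|^n .
$$
Summation with the weights $t^n/n!$ gives $V^R(v)\le C|\wt\nu_R|h(r)$ for $|v|\ge r/2$. Also $V^R\le V^1$, which is bounded, and $\wt M^1_t(\{|z|>r/4\})\le Ce^{-r/4}$ by \eqref{eq:mom}. Now split $\int V^R(x-z)\wt M^1_t(dz)$ at $|z|=r/4$.
\end{proof}

The following lemma says that there are always distances at which two long jumps are negligible.

\begin{lemma}\label{lem:key}
Assume \textbf{(L)}. For every $\theta\in\sfera$ and $y\in\Rd$,
$$
\lim_{R\to\infty}\liminf_{r\to\infty}\frac{\wt D^R_t(r\theta-y)}{h(r)}=0 .
$$
\end{lemma}

\begin{proof}
\emph{Case 1: $g$ is not integrable.} Then $s^{d+1}h(s)$ is unbounded, and we select radii in the manner of P\'olya peaks. For $\tau>0$ let $\omega_\tau(s)=(s\wedge\tau)^{d+1}$. The supremum of $\omega_\tau h$ is finite and tends to infinity with $\tau$. Choose $r=r(\tau)$ at which $\omega_\tau h$ is at least half of its supremum. Since $h$ is bounded, $r(\tau)\to\infty$. For $m\ge1$ and $s\ge r/m$,
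$$
h(s)\le2h(r)\frac{\omega_\tau(r)}{\omega_\tau(s)}\le2m^{d+1}h(r).
$$
By Lemma \ref{lem:poly} and \eqref{eq:heavy}, the lower limit in question is at most $C|\wt\nu_R|$, which tends to zero.

\emph{Case 2: $g$ is integrable.} We first find a radial majorant. Let $\lambda=\wt M^1_t*\delta_y$. Since $g$ is moderate, both $g_R$ and $\lambda*g_R$ are bounded by
$$
G^R(x):=g_R(x)+Cg(x)\int_{|z|>R-|x|}e^{a|z|}\lambda(dz).
$$
The function $G^R$ is radial. By \eqref{eq:mom}, $G^R\le C_1g$ with $C_1$ independent of $R$, and $G^R\to0$ pointwise. Hence $|G^R|\to0$. Moreover,
$$
\wt D_t^R(x-y)=\lambda*V^R(x)\le W^R(x):=G^R*G^R*\exp(tg)(x),
$$
and $W^R$ is radial.

Fix $\varepsilon>0$ and choose $\eta\in(0,1)$ so small that
\begin{equation}\label{eq:eta}
(e+C_1)^2e^{t(e|g|+1)}\eta<\varepsilon .
\end{equation}
We claim that $\liminf_{r\to\infty}W^R(r\theta)/h(r)\le\varepsilon$ whenever $|G^R|\le\eta$. This will prove the lemma.

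Suppose the claim is false. As $W^R$ is radial, there is $\rho$ such that $W^R\ge\varepsilon g$ on $\{|x|>\rho\}$. Increasing $\rho$, we may assume that $|g_\rho|<\eta$. For $\tau\ge0$ put
$$
w_\tau(x)=\exp\Big(\frac{|x|}\rho\wedge\tau\Big),\qquad m(\tau)=\int_{|x|>\rho}w_\tau(x)g(x)\,dx .
$$
The function $m$ is finite and continuous, $m(0)<\eta$, and $m(\tau)\to\infty$ by \eqref{eq:heavy}. Fix $\tau$ with $m(\tau)=\eta$ and write $w=w_\tau$. Since $w\le e$ on $\{|x|\le\rho\}$,
$$
\int wG^R\le(e+C_1)\eta,\qquad\int wg\le e|g|+1 .
$$
We have $w(x+x')\le w(x)w(x')$, and therefore
$$
\varepsilon\eta\le\int wW^R\le\Big(\int wG^R\Big)^2\exp\Big(t\int wg\Big)\le(e+C_1)^2e^{t(e|g|+1)}\eta^2 .
$$
This contradicts \eqref{eq:eta}.
\end{proof}

The last lemma of this section recovers $K$ from the convolutions of $\nu$ near the ray.

\begin{lemma}\label{lem:cone}
Let $f$ be positive and nonincreasing. Put $F(x)=f(1\vee|x|)$ and $k(R)=\limsup_{|x|\to\infty}F_R^{*2}(x)/F(x)$. Fix $t>0$ and $y\in\Rd$.
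\begin{itemize}
\item[(a)] If $K(R)<\infty$ for some $R$, then $F$ is moderate. The same is true if \textbf{(P)} holds and $q_t(r\theta-y)=O(f(r))$ as $r\to\infty$.
\item[(b)] Assume \textbf{(P)} and let $F$ be moderate. There are $C,\varrho$ such that
\begin{equation}\label{eq:nec}
k(R+\varrho)\le C\limsup_{r\to\infty}\frac{\nu_R^{*2}*M^1_t(r\theta-y)}{\nu(r\theta)},\qquad R\ge1 .
\end{equation}
If $k(R)<\infty$ for some $R$, then $K(1)<\infty$. If $k(R)\to0$, then $K(R)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\varrho$ such that $M^1_t(\{z:|y+z|\le\varrho\})>0$.

(a) It suffices to show that $f(r-1)\le Cf(r)$ for large $r$. In the first case, integration over $B((R+2)\theta,1)$ gives $K(R)f(r)\ge cf(r-1)$. In the second, take $L\ge\varrho+2$ such that $B(L\theta,1)\subset\Gamma$. For large $r$ and $|w|\le\varrho$, integration over this ball gives $\nu_1^{*2}(r\theta-w)\ge cf(r-1)$. Hence
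$$
q_t(r\theta-y)\ge\frac{t^2}2\,\nu_1^{*2}*M^1_t(r\theta-y)\ge cf(r-1).
$$

(b) The lower bound in \textbf{(P)} shows that $F$ is integrable. Take $\omega\in(0,1)$ such that $\Gamma$ contains all nonzero vectors at an angle at most $2\omega$ from $\theta$. Let $x$ be at an angle at most $\omega$ from $\theta$, with $r=|x|>4R$. We show that
\begin{equation}\label{eq:geo}
F_R^{*2}(x)\le C\nu_R^{*2}(x)+2F(x)\,|F_{3r/4}|,
\end{equation}
where $C$ does not depend on $R$ or $x$. By symmetry,
$$
F_R^{*2}(x)\le2\int_{R<|v|\le3r/4}F(v)F(x-v)\,dv+\int_{|v|,\,|x-v|>3r/4}F(v)F(x-v)\,dv .
$$
On each sphere $\{|v|=s\}$ the integrand is a nonincreasing function of the angle between $v$ and $x$. So the first integral is at most a constant multiple of its part where this angle is at most $\omega/10$. For such $v$, the component of $x-v$ along $x$ is at least $r/4$ and the orthogonal component has length at most $\omega r/10$. Thus $v$ and $x-v$ lie in $\Gamma$ and are longer than $R$, and the first integral is at most $C\nu_R^{*2}(x)$.

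In the second integral, the part where $|v|>r$ or $|x-v|>r$ is at most $2F(x)|F_{3r/4}|$. The remaining part is at most $Cr^df(3r/4)^2$. This is at most $C\nu_R^{*2}(x)$, as one sees by integrating over $B(x/2,\omega r/10)$. So \eqref{eq:geo} holds.

For $|w|\le\varrho$ we have $F_{R+\varrho}(v)\le CF_R(v-w)$ for all $v$. Hence, as $r\to\infty$ and uniformly in such $w$,
$$
F_{R+\varrho}^{*2}(r\theta)\le CF_R^{*2}(r\theta-w)\le C\nu_R^{*2}(r\theta-w)+o(f(r)).
$$
Put $w=y+z$ and integrate over $\{z:|y+z|\le\varrho\}$ with respect to $M^1_t$. Since $F_{R+\varrho}^{*2}$ is radial, we obtain \eqref{eq:nec}.

For the last two assertions, note that $F^{*2}\le F_R^{*2}+C(R)F$ by \eqref{eq:mod}. Bounded sets of $x$ are handled by the estimate $F_R^{*2}\le f(R)|F|$, whose right-hand side tends to zero.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
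By \eqref{eq:pq} we may work with $q_t$. Let $I_{t,L}(x)$ be the integral in \eqref{eq:jump}. Since $|P_t-M^R_t|\le t|\nu_R|$, condition \eqref{eq:mod} gives, for $|x|>L+R$,
\begin{align}
\nu_R*M^R_t(x)&\ge I_{t,L}(x)-Ce^{aL}t|\nu_R|F(x),\label{eq:low}\\
\nu_1*M^R_t(x)&\le I_{t,L}(x)+CF(x)\int_{|z|>L}e^{a|z|}M^R_t(dz).\label{eq:up}
\end{align}
By \eqref{eq:sand} and \eqref{eq:low} with $R$ arbitrarily large, for every $L$,
$$
\liminf_{|x|\to\infty}\ \inf_{t\in T}\frac{q_t(x)/t-I_{t,L}(x)}{F(x)}\ge0 .
$$

Assume \eqref{eq:KF}. We check that $\varepsilon_R:=\sup_x\nu_R^{*2}(x)/F(x)$ tends to zero. Given $\varepsilon>0$, there are $R_0,r_1$ such that $\nu_R^{*2}\le\nu_{R_0}*F_{R_0}\le\varepsilon F$ on $\{|x|>r_1\}$ for all $R\ge R_0$. For $|x|\le r_1$ we have $\nu_R^{*2}(x)/F(x)\le C(r_1)\,\nu_R*F(0)$. This tends to zero, because $\nu_1*F(0)<\infty$ by Lemma \ref{lem:kesten}.

The same lemma now gives $D^R_t\le C\varepsilon_RF$ for $t\in T$. By \eqref{eq:sand}, \eqref{eq:up} and \eqref{eq:mom},
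$$
\limsup_{L\to\infty}\limsup_{|x|\to\infty}\ \sup_{t\in T}\frac{q_t(x)/t-I_{t,L}(x)}{F(x)}\le C\varepsilon_R .
$$
Letting $R\to\infty$ proves \eqref{eq:jump}.

For the converse, use \eqref{eq:two} with $s=0$, \eqref{eq:qZ} and \eqref{eq:low}. For $|x|>L+R$ they give
$$
\frac t2\,\nu_R^{*2}*M^1_t(x)\le\frac{q_t(x)}t-I_{t,L}(x)+Ce^{aL}t|\nu_R|F(x).
$$
Divide by $F(x)$ and let first $|x|$, then $R$, then $L$ tend to infinity. We get
$$
\lim_{R\to\infty}\limsup_{|x|\to\infty}\frac{\nu_R^{*2}*M^1_t(x)}{F(x)}=0 .
$$
Choose $\varrho$ with $M^1_t(B(0,\varrho))>0$. For large $R$ and $|z|<\varrho$ we have $F_{R+\varrho}(v)\le C\nu_R(v-z)$ for all $v$. Hence $\nu_{R+\varrho}*F_{R+\varrho}\le C\nu_R^{*2}*M_t^1$ with $C$ independent of $R$, and \eqref{eq:KF} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unif}]
For $\theta\in E$ and $r\ge r_0$ we have $U_r(y)\le F(r\theta-y)/\nu(r\theta)\le Ce^{a|y|}$. Fix $\varrho>0$. By \eqref{eq:jump},
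\begin{equation}\label{eq:approx}
\varepsilon(L):=\limsup_{r\to\infty}\ \sup_{t\in T,\,\theta\in E,\,|y|\le\varrho}\Big|Q_r(t,y)-\int_{|z|\le L}U_r(y+z)P_t(dz)\Big|
\end{equation}
tends to zero as $L\to\infty$. For fixed $L$ the integral converges to $\int_{|z|\le L}H(y+z)P_t(dz)$ by bounded convergence, and in case (b) it does so uniformly. Comparing two radii $L<L'$ and letting $L'\to\infty$, we find that $\int_{|z|>L}H(y+z)P_t(dz)\le\varepsilon(L)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liminf}]
Let $J$ be the right-hand side of \eqref{eq:liminf}, and let $J_R$ be the same integral with $M^R_t$ in place of $P_t$. Then $J_R\uparrow J$. By $p_t\ge q_t$, \eqref{eq:sand} and Fatou's lemma, $\liminf_rQ_r(t,y)\ge J_R$ for every $R$. This gives the inequality ``$\ge$'' and settles the case $J=\infty$.

Let $J<\infty$, so that $|\wt\nu_1|<\infty$. We have $h(r-s)/h(r)=e^{-s\xi\cdot\theta}U_r(s\theta)\to1$, locally uniformly in $s$. Also $\wt\nu_1(r\theta-v)/h(r)\to1$ for every $v$. Fatou's lemma on the unit ball thus gives $h(r)\le C|\wt\nu_1|$ for large $r$. So \textbf{(L)} holds after we multiply $h$ by a constant and replace it by a constant on a bounded interval.

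The function $F(x)=e^{-\xi\cdot x}h(|x|)$ is moderate, $\nu_1\le F$, and $F(r\theta)=C\nu(r\theta)$ for large $r$. In particular $U_r(v)\le Ce^{a|v|}$. By dominated convergence, $\nu_1*M^R_t(r\theta-y)/\nu(r\theta)\to J_R$. Hence \eqref{eq:pq} and \eqref{eq:sand} give
\begin{equation}\label{eq:Qup}
Q_r(t,y)\le J+o(1)+C\,\frac{\wt D^R_t(r\theta-y)}{h(r)},\qquad r\to\infty,
\end{equation}
with $C$ independent of $R$. Now Lemma \ref{lem:key} proves \eqref{eq:liminf}.

Under the additional hypothesis, the modified $h$ satisfies $h(s)\le Ch(r)$ for all $r>0$ and $s\ge r/2$. By iteration, \eqref{eq:peak} holds for every $r>0$ with fixed $c_0,N$. Lemma \ref{lem:poly}, \eqref{eq:heavy} and \eqref{eq:Qup} give $\limsup_rQ_r(t,y)\le J+C|\wt\nu_R|$, and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F(x)=f(1\vee|x|)$ and $\varphi(r)=\nu(r\theta)$. Then $\varphi(r)\asymp f(r)$ for $r>1$.

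\emph{Step 1: boundedness.} Suppose that $\limsup_rQ_r(t,y)<\infty$ for one pair $(t,y)$. Since $q_t\le p_t$, Lemma \ref{lem:cone}(a) shows that $F$ is moderate. As $\nu_1^{*2}*M^1_t\le2q_t/t^2$, Lemma \ref{lem:cone}(b) gives $K(1)<\infty$. Conversely, let $K(R)<\infty$ for some $R$. Then $F$ is moderate, and $q_t\le CtF$ for $t\in T$ by Lemma \ref{lem:kesten}. By \eqref{eq:pq}, $\limsup_rQ_r(t,y)<\infty$ for all $(t,y)$. This proves the last assertion of the theorem.

Consequently each of (a)--(d) implies that $K(1)<\infty$, that $F$ is moderate and that $q_t\le CtF$. We assume this from now on. Then $U_r(y)\le Ce^{a|y|}$. By \textbf{(P)}, on each ball the functions $U_r$ are bounded below by a positive constant for large $r$. So $\liminf_rQ_r(t,y)>0$, by \eqref{eq:sand}. Every sequence $r_n\to\infty$ has a subsequence along which $U_r(y)\,dy$ converges vaguely. The limit has a density $H(y)\le Ce^{a|y|}$, and along the subsequence
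\begin{equation}\label{eq:weak}
\int U_r(z)\phi(z)\,dz\to\int H(z)\phi(z)\,dz\qquad\text{whenever}\quad\int e^{a|z|}|\phi(z)|\,dz<\infty .
\end{equation}

\emph{Step 2: the exponent $\kappa$.} We show that each of (a)--(d) implies that $\varphi(r-s)/\varphi(r)$ has a finite positive limit for every $s\in\R$. Under (b) or (c) this follows from
$$
\frac{\varphi(r-s)}{\varphi(r)}=\frac{Q_r(t,s\theta)}{Q_{r-s}(t,0)} .
$$
Under (a) or (d) it follows by integrating over $y\in B(0,1)$ the identity
\begin{equation}\label{eq:shift}
U_r(y+s\theta)=U_{r-s}(y)\,\frac{\varphi(r-s)}{\varphi(r)} .
\end{equation}
Hence $\varphi(r-s)/\varphi(r)\to e^{\kappa s}$ locally uniformly. Here $\kappa\ge0$, because $\varphi\asymp f$ and $f$ is nonincreasing. Since $r-|r\theta-y|\to\theta\cdot y$, assumption \textbf{(P)} gives constants $c,C$ such that, on every ball and for all large $r$,
\begin{equation}\label{eq:Ubounds}
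ce^{\kappa\theta\cdot y}\le U_r(y)\le Ce^{\kappa\theta\cdot y}.
\end{equation}

Put $\xi=\kappa\theta$. By Fatou's lemma,
$$
|\wt\nu_1|\le C\liminf_{r\to\infty}\frac{\nu_1^{*2}(r\theta)}{\varphi(r)}\le CK(1)<\infty .
$$
Let $h(r)=Ce^{\kappa r}\varphi(r)$ for $r\ge2$, and let $h$ be constant on $[0,2)$. With suitable constants, $\wt\nu_1(x)\le h(|x|)$. By \eqref{eq:Ubounds}, $h(r)\le C\int_{B(r\theta,1)}\wt\nu_1$ for large $r$, so $h$ is bounded. Thus \textbf{(L)} holds, and Lemma \ref{lem:key} gives
\begin{equation}\label{eq:good}
\lim_{R\to\infty}\liminf_{r\to\infty}\frac{D^R_t(r\theta-y)}{\varphi(r)}=0,\qquad t>0,\ y\in\Rd .
\end{equation}

\emph{Step 3: each of (c), (d) implies $K(R)\to0$.} Under (c), let $s<t$ be the two times and let $y=0$. Under (d), let $(t,y)$ be the given pair and let $s=0$. We claim that for every $R\ge1$ the limit
$$
\Delta_R=\lim_{r\to\infty}\frac{(Z^R_t-Z^R_s*M^R_{t-s})(r\theta-y)}{\varphi(r)}
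$$
exists. By \eqref{eq:pq} and \eqref{eq:qZ}, $Z^R_t(r\theta-y)/\varphi(r)$ has the same limit as $Q_r(t,y)$. Under (c), $Z^R_s(r\theta-z)/\varphi(r)$ converges for every $z$ for the same reason. It is bounded by $Ce^{a|z|}$, since $Z_s^R\le q_s/s\le CF$. So the second term converges by \eqref{eq:mom} and dominated convergence. Under (d), the second term equals $\int U_r(y+z)M^R_t(dz)+o(1)$ by \eqref{eq:qZ}. This converges by \eqref{eq:weak}, because $M^R_t\le P_t$ is absolutely continuous. The claim is proved.

Since the limit exists, \eqref{eq:two} bounds an upper limit by a lower limit:
$$
\frac{t-s}2\limsup_{r\to\infty}\frac{\nu_R^{*2}*M^1_t(r\theta-y)}{\varphi(r)}\le\Delta_R\le\frac t2\liminf_{r\to\infty}\frac{D^R_t(r\theta-y)}{\varphi(r)} .
$$
By \eqref{eq:good} and Lemma \ref{lem:cone}(b), $K(R)\to0$. In particular (d) implies (a).

\emph{Step 4: identification of the limit.} Suppose that $K(R)\to0$. Then \eqref{eq:KF} holds, so the quantity \eqref{eq:approx}, with $E=\{\theta\}$, tends to zero. Let $H$ be the vague limit of $U_r$ along a sequence $r_n\to\infty$. Since $P_t$ is absolutely continuous, \eqref{eq:weak} lets us pass to the limit in the integral in \eqref{eq:approx}. Letting $L\to\infty$ afterwards, we get
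\begin{equation}\label{eq:subseq}
\lim_{n\to\infty}Q_{r_n}(t,y)=\int H(y+z)P_t(dz)<\infty,\qquad t\in T,\ y\in\Rd .
\end{equation}
Hence (a) implies \eqref{eq:limit} and (b), and so also (c) and (d). The stated form of $H$ follows from \eqref{eq:shift} and \eqref{eq:Ubounds}. Clearly (b) implies (c).

\emph{Step 5: (c) implies (a).} By Step 3, $K(R)\to0$. Let $H,H'$ be two subsequential vague limits of $U_r$. By \eqref{eq:Ubounds}, the function $v(y)=e^{-\xi\cdot y}(H(y)-H'(y))$ is essentially bounded. Let $t$ be one of the two times in (c). By \eqref{eq:subseq},
$$
\int v(y+z)\,e^{\xi\cdot z}P_t(dz)=0,\qquad y\in\Rd .
$$
The measure $e^{\xi\cdot z}P_t(dz)$ is finite and absolutely continuous, and its Fourier transform $e^{-t\psi(u-i\xi)}$ has no zeros. By Wiener's theorem, $v=0$ almost everywhere. So the subsequential limit is unique, and $U_r(y)\,dy$ converges vaguely.
\end{proof}

\section{The contribution of small jumps}

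\begin{proof}[Proof of Proposition \ref{prop:S}]
Let $t_0=\sup T$.

(i) Let $\zeta\in\Rd$, $|\zeta|\ge1$. By the L\'evy--Khintchine formula, the measure $e^{\zeta\cdot z}M^1_t(dz)$ has mass at most $\exp(Cte^{|\zeta|})$. After normalization it is infinitely divisible, with Gaussian matrix $tA$ and L\'evy measure $te^{\zeta\cdot y}\ind_{\{|y|\le1\}}\nu(dy)$. Put $\varepsilon=(1\wedge\log(1/c))/|\zeta|$. Then $e^{\zeta\cdot y}\ge c$ for $|y|\le\varepsilon$. So the normalized measure has the probability measure $e^{ct|\nu_\varepsilon|}M^\varepsilon_{ct}$ as a convolution factor.

We have $M^\varepsilon_{ct}\le P_{ct}$ and $|\nu_\varepsilon|\le C\varepsilon^{-2}\le Ce^{|\zeta|}$. Hence $M^1_t$ has a density $m_t$, and
$$
e^{\zeta\cdot x}m_t(x)\le Ct^{-N}\exp\big(Cte^{|\zeta|}\big)\qquad\text{for almost all }x .
$$
For $a\ge1$, take $|\zeta|=a+\log(t_0/t)$ and let $\zeta/|\zeta|$ run through a countable dense subset of $\sfera$. This gives $m_t(x)\le C(a)\,t^{-N}(t/t_0)^{|x|}e^{-a|x|}$ almost everywhere. Thus \textbf{(S)} holds with $r_0=N+1$.

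(ii) and (iii). By (i) we may assume that $A=0$. Let $\sigma^2(\rho)=\int_{|y|\le\rho}|y|^2\nu(dy)$. The measure $M^\rho_t$ is at most the law of $tb_\rho+Y_t^\rho$. Here $Y_t^\rho$ is centered and infinitely divisible, with no Gaussian part and with L\'evy measure $t\ind_{\{|y|\le\rho\}}\nu(dy)$, and
$$
b_\rho=b+\int y\,\big(\ind_{\{|y|\le\rho\}}-\ind_{\{|y|\le1\}}\big)\nu(dy).
$$
In case (ii) put $\rho(t)=0$ and $\gamma=1-\beta/2$. In case (iii) put $\rho(t)=1/\Psi_-(1/t)$, which is bounded on $T$, and $\gamma=1$. We claim that in both cases $\nu(y)\le C|y|^{-d-2}$ for $|y|\le1$, and that
\begin{equation}\label{eq:scales}
t|b_\rho|\le C_2,\qquad t\sigma^2(\rho)\le C_2\rho^{2\gamma},\qquad t\in T,\ \rho\in(0,1],\ \rho\ge\rho(t).
\end{equation}
In case (ii) this is immediate. In case (iii) the bound on $\nu$ follows from \textbf{(B)}, since $|\nu_r|\le Cr^{-2}$ for $r\le1$. Averaging $\Re\Phi$ over $B(0,1/\rho)$ gives $\rho^{-2}\sigma^2(\rho)+|\nu_\rho|\le C\Psi(1/\rho)$. For $\rho\ge\rho(t)$ this is at most $C/t$, and \eqref{eq:scales} follows.

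For a unit vector $e$ and $\lambda>0$ we have $\mathbb E\exp(\lambda e\cdot Y^\rho_t)\le\exp\big(t\lambda^2\exp(\lambda\rho)\sigma^2(\rho)\big)$. Take $\lambda=a\sqrt d\,\rho^{-\gamma}$ and apply Markov's inequality to each coordinate. For $t,\rho$ as in \eqref{eq:scales} we obtain
\begin{equation}\label{eq:tail}
M^\rho_t(\{|z|\ge C_2+v\})\le C(a)\exp(-a\rho^{-\gamma}v),\qquad v>0 .
\end{equation}

Suppose that $\rho(t)<1$ and put $\rho_k=2^{-k}\vee\rho(t)$, $k\ge0$. By \eqref{eq:dec} and \eqref{eq:exp},
$$
M^{\rho_k}_t-M^{\rho_{k+1}}_t\le t(\nu_{\rho_{k+1}}-\nu_{\rho_k})*M^{\rho_k}_t .
$$
The right-hand side vanishes unless $\rho_k=2^{-k}$. Let $v=|x|-1-C_2\ge1$. By \eqref{eq:tail} and the inequality $2^{k\gamma}v\ge v+2^{k\gamma}-1$, the sum over $k$ of the right-hand sides has at $x$ a density not exceeding
$$
C(a)\,t\sum_{k\ge0}2^{k(d+2)}\exp(-a2^{k\gamma}v)\le C'(a)\,te^{-a|x|}.
$$
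In case (ii), $M_t^{\rho_k}(\{|z|\ge C_2+1\})\to0$ by \eqref{eq:tail}, and \textbf{(S)} follows.

In case (iii) it remains to bound $M^{\rho(t)}_t$. This measure also dominates $M_t^1$ when $\rho(t)\ge1$. By \cite[Lemma 3(b)]{KS}, there are $C,c,R_0$ such that for $t\in T$ the density of $Y^{\rho(t)}_t$ is at most $Ct\exp(-c|x|\log(1+c|x|))$ on $\{|x|\ge R_0\}$. The shift $tb_{\rho(t)}$ is bounded on $T$, by \eqref{eq:scales} and the boundedness of $\rho(t)$. This proves \textbf{(S)}.
\end{proof}

\section{Discussion of specific classes of semigroups}

\subsection{Stable semigroups with discontinuous spherical density}

Let $d=2$, $\alpha\in(0,2)$, and let $\nu(x)=|x|^{-2-\alpha}$ for $x_1x_2\ge0$ and $\nu(x)=2|x|^{-2-\alpha}$ for $x_1x_2<0$. This is \cite[Example 1]{KS}, where the behaviour along the coordinate axes is left open. For arbitrary $A$ and $b$, assumption \textbf{(S)} holds by Proposition \ref{prop:S}(i). For $f(r)=2r^{-2-\alpha}$ we have $K(R)\le CR^{-\alpha}$. If $\theta=(1,0)$, then $U_r(y)\to1+\ind_{\{y_2>0\}}$. Corollary \ref{cor:unif} gives
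$$
\lim_{r\to\infty}\frac{p_t(r\theta-y)}{t\,r^{-2-\alpha}}=1+P_t(\{z:z_2>-y_2\}),\qquad t>0,\ y\in\R^2 .
$$
The other half-axes are treated in the same way. For $b=0$ and $y=0$ the limit is $3/2$, by symmetry. In general it depends on $t$ and $y$, although $\kappa=0$.

\subsection{Semigroups with anisotropic exponential decay}

Let $\nu(x)=|x|^{-\delta}e^{-N(x)}$ for $|x|>1$. Here $\delta\ge0$, and $N$ is convex, positively homogeneous of degree one, and positive on $\sfera$. Assume \textbf{(S)}. A radial majorant can be sharp only in directions which minimize $N$ on $\sfera$, so \cite[Theorem 1]{KS} is restricted to those directions.

Let $\theta$ be any point of $\sfera$ at which $N$ is differentiable, and put $\xi=\nabla N(\theta)$. Then $U_r(y)\to e^{\xi\cdot y}$. Also $\xi\cdot x\le N(x)$, with equality at $x=\theta$. So Theorem \ref{thm:liminf}, including its last assertion, applies with $h(r)=r^{-\delta}$, and
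$$
\lim_{r\to\infty}Q_r(t,y)=\int e^{\nabla N(\theta)\cdot(y+z)}P_t(dz),\qquad t\in T,\ y\in\Rd .
$$
The limit is finite if and only if $\int_{|x|>1}|x|^{-\delta}e^{\xi\cdot x-N(x)}dx<\infty$. The lattice analogue of this condition is the saturation criterion of Aoun, Ioffe, Ott and Velenik \cite{AIOV} for two-point functions; see also \cite{AOV}.

\subsection{Sharpness of the assumptions}

In this subsection $A$ is the identity matrix, so $P_t$ is absolutely continuous and \textbf{(S)} holds for every bounded $T$. We specify $\nu$ on $\{|x|>1\}$ only.

\begin{example}[Condition \eqref{eq:dom} is needed]\label{ex:dom}
Let $d\ge2$ and $\theta=e_1$. Let $\nu(x)=|x|^{-d-1}$ in two narrow cones around $e_1\pm e_2$, and $\nu(x)=|x|^{-d-2}$ elsewhere. Then $U_r\to1$. Integrating over a ball with centre $r(e_1+e_2)/2$ and radius proportional to $r$, we get $\liminf_r\nu_R^{*2}(re_1-z)/\nu(re_1)\ge c$, with $c>0$ independent of $R$ and $z$. By $q_t\ge tZ^R_t$ and Fatou's lemma, $\liminf_rQ_r(t,y)\ge1+ct/2$. So \eqref{eq:liminf} fails.
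\end{example}

The remaining examples use a function with long plateaus. Let $(p,n)$ be $(1,1)$ or $(1/2,2)$. Put $\rho_0=0$ and $\chi_1=1$. Recursively choose $\rho_k\ge100$ with $\sqrt{\rho_k}\ge4\rho_{k-1}$ and $\log\rho_k\ge1/\chi_k$, and define
$$
e^{\gamma_k}=\rho_k^{\,p}/\chi_k^{\,n},\qquad\chi_{k+1}=\chi_ke^{-\gamma_k}.
$$
Then $\gamma_k\asymp\log\rho_k$. Let $\chi$ be the continuous function which equals $\chi_k$ on $[3\rho_{k-1}/2,\rho_k]$ and whose logarithm is affine on each $[\rho_k,3\rho_k/2]$. It is nonincreasing, and $\chi(r-s)/\chi(r)\to1$ locally uniformly in $s$. If $|v|\le|x-v|$, then $|x-v|\ge\max(|x|/2,|x|-|v|)$, and therefore
\begin{equation}\label{eq:chi}
\frac{\chi(|x-v|)}{\chi(|x|)}\le
\begin{cases}
w_k(|v|)&\text{if }\rho_k\le|x|\le3\rho_k\text{ for some }k\ge1,\\
1&\text{otherwise},
\end{cases}
\end{equation}
where $w_k(s)=\exp\big(\gamma_k\min(1,2s/\rho_k)\big)$.

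\begin{example}[$K(1)<\infty$ does not imply $K(R)\to0$]\label{ex:K}
Take $(p,n)=(1,1)$, $d\ge1$ and $\kappa\ge0$. Let
$$
f(r)=e^{-\kappa r}r^{-\delta}\chi(r),\qquad\delta=
\begin{cases}d+1&\text{if }\kappa=0,\\(d+3)/2&\text{if }\kappa>0.\end{cases}
$$
We have $|v|+|x-v|-|x|\ge|v|-v\cdot x/|x|$. For $s\ge1$, the integral of $|v|^{-\delta}e^{-\kappa(|v|-v\cdot x/|x|)}$ over the sphere $\{|v|=s\}$ is at most $Cs^{-2}$ in both cases. So by symmetry and \eqref{eq:chi},
$$
K(1)\le C\sup_k\int_1^\infty s^{-2}\chi(s)w_k(s)\,ds .
$$
On $[1,\sqrt{\rho_k}]$ the functions $w_k$ are uniformly bounded. The interval $[\sqrt{\rho_k},\rho_k/4]$ contributes at most $\chi_ke^{\gamma_k/2}\rho_k^{-1/2}\le1$. The remaining half-line contributes at most $4\chi_ke^{\gamma_k}/\rho_k=4$. Hence $K(1)<\infty$.

Now let $x=\frac32\rho_ke_1$. Consider the cylinder with centre $x/2$, axis $e_1$, length $\rho_k/4$, and radius $\rho_k/8$ if $\kappa=0$ or $\sqrt{\rho_k}/8$ if $\kappa>0$. Its volume is $c\rho_k^{\delta-1}$. For $v$ in the cylinder, $|v|$ and $|x-v|$ lie in $[\rho_k/2,\rho_k]$, and $\kappa(|v|+|x-v|-|x|)\le\kappa$. For $\rho_k>2R$ this gives
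$$
K(R)\ge c\,\frac{\rho_k^{\delta-1}\rho_k^{-2\delta}\chi_k^2}{\rho_k^{-\delta}\chi_{k+1}}=c .
$$
Thus $K(R)\not\to0$.

For $\nu(x)=f(|x|)$ we have $U_r(y)\to e^{\kappa\theta\cdot y}$ in every direction $\theta$. By Theorems \ref{thm:main} and \ref{thm:liminf}, for all $t,\theta,y$ the ratio $Q_r(t,y)$ stays bounded, its lower limit is the right-hand side of \eqref{eq:KS}, and it has no limit. On the half-line, related examples arise from the failure of convolution closure for subexponential classes \cite{KV}.
\end{example}

\begin{example}[A ray is not enough]\label{ex:ray}
Let $d\ge2$, $\theta=e_1$ and $\Pi=\{x:x_1>1,\ |x-x_1e_1|\le\sqrt{x_1}\}$. For $\nu(x)=|x|^{-d}\ind_\Pi(x)$, Theorem \ref{thm:liminf} gives $Q_r\to1$. But any profile which is sharp on the ray is comparable to $r^{-d}$ at infinity, and so has $K\equiv\infty$. Thus $K(R)\to0$ is not necessary.

One might hope that the right condition on a ray is the directional convolution equivalence of \cite{KP}. For $\kappa=0$ it reads
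\begin{equation}\label{eq:dce}
U_r\to1\qquad\text{and}\qquad\nu_1^{*2}(r\theta)/\nu(r\theta)\to2|\nu_1| .
\end{equation}
We show that it is not sufficient, even when $\nu$ has a radial nonincreasing majorant which equals $\nu$ on the ray. Take $(p,n)=(1/2,2)$ and $f(r)=r^{-d-1/4}\chi(r)$. Let $B_k$ and $B_k'$ be the balls of radius $\rho_k/100$ centered at $\rho_k(0.6e_1+0.1e_2)$ and $\rho_k(0.6e_1-0.2e_2)$. Put $\nu(x)=f(|x|)$ on $\Pi\cup\bigcup_k(B_k\cup B_k')$ and $\nu(x)=0$ elsewhere.

Clearly $U_r\to1$. For $x=re_1$,
$$
\frac{\nu_1^{*2}(x)}{\nu(x)}=2\int_{|v|\le|x-v|}U_r(v)\nu_1(v)\,dv .
$$
By \eqref{eq:chi} and the monotonicity of $f$, the factor $U_r(v)$ is bounded by a constant, except when $\rho_k\le r\le3\rho_k$ and $\rho_k/\gamma_k<|v|\le3\rho_k$. By dominated convergence, the non-exceptional part tends to $2|\nu_1|$. In the exceptional part, for large $k$, the integrand vanishes unless both $v$ and $x-v$ lie in $\Pi\cup B_k\cup B_k'$. These two vectors have length at most $6\rho_k$ and their second coordinates add up to zero. This forces both of them to lie in $\Pi$. So the exceptional part is at most
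$$
Ce^{\gamma_k}\nu\big(\Pi\cap\{|v|>\rho_k/\gamma_k\}\big)\le C\rho_k^{1/2}(\log\rho_k)^2(\gamma_k/\rho_k)^{3/4}\longrightarrow0 .
$$
This proves \eqref{eq:dce}.

On the other hand, $x_k=1.8\rho_ke_1$ is twice the centre of $B_k$ plus the centre of $B_k'$. So for fixed $R,z$ and large $k$,
$$
\nu_R^{*3}(x_k-z)\ge c\rho_k^{2d}\big(\rho_k^{-d-1/4}\chi_k\big)^3=c\rho_k^{-d-1/4}\chi_{k+1}\ge c\,\nu(x_k),
$$
with $c>0$ independent of $R$ and $z$. By $q_t\ge tZ_t^R$ and Fatou's lemma, $\limsup_rQ_r(t,y)\ge1+ct^2/6$. The lower limit equals $1$ by Theorem \ref{thm:liminf}. Hence $Q_r(t,y)$ has no limit for any $t>0$ and $y\in\Rd$.
\end{example}

\end{document}
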